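\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\term}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\grc}{grc}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Trop}{Trop}
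\DeclareMathOperator{\rowspan}{rowspan}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\MV}{MV}

\begin{document}

\title{Root counts of vertical systems\\ for parameters from small sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generic number of complex zeros of a vertically parametrized polynomial system is known to be a tropical intersection number. This count can fail on hypersurfaces of arbitrarily high degree, so it gives no guarantee for parameters such as small integers. We replace genericity by explicit hypotheses. If the $m$ parameters of a system in $n$ variables are drawn from arbitrary sets of $N$ nonzero numbers, then the expected number of nondegenerate zeros is the tropical intersection number up to a relative error of $2nm^3\theta/N$. Here $\theta$ measures the effect of adding constant terms. It equals one for open reaction networks, whatever the exponents, and the linear dependence on it is optimal. For Bernstein's theorem, the error is at most $8n^2/N$ for all supports. For arbitrary vertical systems with rational coefficients, we show that polynomially many powers of two suffice, and that a single vector of positive algebraic numbers is generic for all exponent matrices at once.
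\end{abstract}

\maketitle

\section{Introduction}
\noindent Root counting theorems for families of polynomial systems, starting with that of Bernstein \cite{Ber75}, describe the generic member of the family. The members that one writes down usually have coefficients from a short list of numbers. This paper asks how long the list has to be for the generic count to appear.

We work with square \emph{vertically parametrized systems}, or vertical systems for short,
\begin{equation}\label{eq:system}
F=C(a\star x^M)\in\CC[a][x^\pm]^n ,
\end{equation}
in variables $x=(x_1,\dots,x_n)$ and parameters $a=(a_1,\dots,a_m)$. The matrix $C\in\CC^{n\times m}$ has rank $n$, the columns of $M\in\ZZ^{n\times m}$ are the exponents of the monomials $x^M$, and $\star$ is the componentwise product. This form includes sparse systems with independent coefficients. After a rescaling of the variables, it also includes vertical systems augmented by linear equations, and hence the steady state equations of reaction networks (Remark~\ref{rem:augmented}).

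Let $\nu(F_a)$ be the number of nondegenerate zeros in $(\CC^*)^n$ of the specialization $F_a$. Feliu, Helminck, Henriksson, Ren, Schr\"oter and Telek \cite[Theorem~A]{FHHRST26}, building on \cite{HR22}, proved that
\begin{equation}\label{eq:known}
\grc(F):=\max_{a}\nu(F_a)=\deg(\phi_M)\,\big(\rowspan(M)\cdot\Trop(\ker C)\big),
\end{equation}
where $\phi_M$ is the monomial map $x\mapsto x^M$. Formulas for the same number in terms of mixed volumes are given in \cite{Est24,KKS25,Che26}, and Checa \cite{Che26} characterizes the parameters that attain the maximal number of isolated zeros by the absence of zeros at infinity.

These results leave open whether a given finite grid contains such parameters. The standard tool for this question is the Schwartz--Zippel lemma \cite{Sch80,Zip79}, which needs grids that are large compared with the degree of the exceptional hypersurface. That degree is not bounded in terms of $m$ and $\grc(F)$. For instance, the system
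\[(a_1x_1-a_2,\ a_3x_1^q+a_4x_2-a_5)\]
has generic root count one, and loses its zero when $a_3a_2^q=a_5a_1^q$.

Our first result shows that the maximum in \eqref{eq:known} can be replaced, up to a small error, by the average over \emph{any} sufficiently large grid. We call $F$ \term{open} if the columns of $C$ that multiply the constant monomial span $\CC^n$. The error depends on a number $\theta(F)$, introduced in Definition~\ref{def:theta}. It is at most the factor by which $\grc(F)$ grows when a free constant term is added to each equation.

\begin{maintheorem}[Theorem~\ref{thm:main}]\label{thm:A}
Let $F$ be as in \eqref{eq:system} with $\grc(F)>0$, and let $S_1,\dots,S_m\subseteq\CC^*$ be finite sets with at least $N$ elements each. For $a$ uniformly distributed in $S_1\times\dots\times S_m$,
\[\EE\,\nu(F_a)\ \ge\ \Big(1-\frac{2nm^3\,\theta(F)}{N}\Big)\,\deg(\phi_M)\,\big(\rowspan(M)\cdot\Trop(\ker C)\big).\]
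If $F$ is open, then $\theta(F)=1$.
\end{maintheorem}

For open systems, the error thus depends neither on the exponents nor on the entries of $C$. The rate $1/N$ and the linear dependence on $\theta(F)$ are both optimal (Section~\ref{subsec:sharp}). For independent coefficients, the number of monomials disappears from the bound as well. To our knowledge, this quantitative form of Bernstein's theorem is also new.

\begin{maintheorem}[Theorem~\ref{thm:sparse}]\label{thm:B}
Fix the supports of $n$ Laurent polynomials in $n$ variables, and let $\MV$ be their mixed volume. If each coefficient is drawn independently and uniformly from a set of at least $N$ nonzero complex numbers, then the expected number of nondegenerate zeros in $(\CC^*)^n$ is at least $(1-8n^2/N)\MV$.
\end{maintheorem}

Since $\theta(F)$ cannot be avoided for arbitrary sets, our second goal is to find particular parameters that work for all vertical systems.

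\begin{maintheorem}[Theorem~\ref{thm:powers}, Corollary~\ref{cor:universal}]\label{thm:C}
Let $C\in\QQ^{n\times m}$ have rank $n$.
\begin{enumerate}[label=(\roman*)]
\item If $\grc(F)>0$ and $a$ is uniformly distributed in $\{2,4,\dots,2^N\}^m$, then
\[\EE\,\nu(F_a)\ge\Big(1-\frac{2m^2(4\tau+4+\log_2\grc(F))}{N}\Big)\grc(F),\]
where $\tau$ is the largest $2$-adic valuation of a ratio of two nonzero entries of a circuit vector of $C$.
\item There is a vector $a$ of positive real algebraic numbers such that, for every $M\in\ZZ^{n\times m}$, the system $F_a$ has exactly $\grc(F)$ zeros in $(\CC^*)^n$, all nondegenerate.
\end{enumerate}
\end{maintheorem}

To prove Theorems~\ref{thm:A} and~\ref{thm:B}, we send one parameter at a time to infinity. This is a lexicographic version of the polyhedral degenerations of \cite{HS95,Jen16}. At each step, the zeros lost at special values of the moving parameter are controlled by the degrees of certain monomials on a curve. In the sparse case, these degrees are mixed volumes with one polytope left out, of the kind that appears in the complexity analysis of \cite{Mal17}. They can be far larger than the root count. However, only the monomials whose parameters have not yet been moved turn out to matter, and the Hodge index theorem provides an order of the parameters in which those monomials always have small degree.

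Section~\ref{sec:systems} collects the facts we need on initial systems, and Section~\ref{sec:bounds} proves Theorem~\ref{thm:A}. Section~\ref{sec:special} contains the proofs of Theorems~\ref{thm:B} and~\ref{thm:C}. Section~\ref{sec:networks} gives the consequences for steady state degrees.

\section{Vertical systems and their initial systems}\label{sec:systems}

\subsection{Preliminaries}
We write $[m]=\{1,\dots,m\}$ and $e_B=\sum_{j\in B}e_j$ for $B\subseteq[m]$. The columns of $C$ and $M$ are $c_j$ and $m_j$. Zero columns and repeated columns are allowed. Set
\[K=\ker C\subseteq\CC^m,\qquad V=\rowspan(M)\subseteq\RR^m,\qquad J(y)=\det\big(C\diag(y)M^\top\big).\]
A point $x\in(\CC^*)^n$ is a zero of $F_a$ when $y=a\star x^M$ lies in $K$, and it is \term{nondegenerate} when moreover $J(y)\ne0$. If $\grc(F)>0$, then $M$ has rank $n$, and a general $y\in K$ satisfies $y\in(\CC^*)^m$ and $J(y)\neq0$. A \term{circuit vector} is a nonzero vector of minimal support in $\rowspan(C)$.

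For any square parametrized system, the maximal number of nondegenerate zeros is attained on a nonempty Zariski open set of parameters. It does not change when $\CC$ is replaced by the field $\KK$ of Puiseux series in $t$; see \cite[Section~2.1]{FHHRST26}.

\begin{remark}[Augmented systems]\label{rem:augmented}
The augmented vertically parametrized systems of \cite{FHHRST26} can be written as $F=(C(a\star x^M),\,Lx-b)$ with a fixed matrix $L$. The system
\[\widetilde F=\big(C(a\star x^M),\ L(\lambda\star x)-b\big)\]
with parameters $(a,\lambda,b)$ has the form \eqref{eq:system}. For $\lambda\in(\CC^*)^n$, rescaling the variables turns $\widetilde F_{a,\lambda,b}$ into $F_{a\star\lambda^{-M},\,b}$. Thus $\grc(\widetilde F)=\grc(F)$. Our results apply to augmented systems in this form, where the scaling $\lambda$ is drawn together with $a$ and $b$.
\end{remark}

\subsection{The tropical root count}
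Suppose that $K$ meets $(\CC^*)^m$, and let $d=m-n$. The tropical linear space $\Trop(K)$ is a fan with maximal cones
\[\sigma=\cone(e_{E_1},\dots,e_{E_{d-1}})+\RR e_{E_d},\]
where $\emptyset=E_0\subsetneq E_1\subsetneq\dots\subsetneq E_d=[m]$ runs through the complete flags of flats of the matroid of the coordinate functions on $K$ \cite[Section~4.2]{MS15}. If $K$ does not meet $(\CC^*)^m$, then $\Trop(K)$ is empty. The number
\[\iota(\sigma)=\big|\det[\,e_{E_1}\mid\dots\mid e_{E_d}\mid M^\top\,]\big|\]
depends only on $M$ and $\Span(\sigma)$. A \term{wall} is a proper subspace of $\RR^m$ of the form $\Span(e_B\mid B\in P)+V$, where $P$ is a partition of $[m]$. The walls depend only on $M$, and there are at most $m^m$ of them. If $h$ lies on no wall, then $h+V$ meets $\Trop(K)$ transversely, in interior points of maximal cones. With the lattice indices written out, \eqref{eq:known} therefore reads as follows.

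\begin{theorem}[{\cite[Theorem~A]{FHHRST26}}]\label{thm:tropical}
If $h\in\RR^m$ lies on no wall, then $\grc(F)$ is the sum of $\iota(\sigma)$ over the maximal cones $\sigma$ with $h\in\sigma+V$.
\end{theorem}

Let $\mathcal O$ be the valuation ring of $\KK$. For $w\in\QQ^m$, the space $t^{-w}\star(K\otimes\KK)$ is the kernel of a matrix $C(t)\in\mathcal O^{n\times m}$ whose reduction $C^w=C(0)$ has rank $n$. We put $K^w=\ker C^w$ and call
\[F^w=C^w(a\star x^M)\]
the \term{initial system}. It is well defined up to row operations. The space $K^w$ is the direct sum of its restrictions to the level sets of $w$, and $\Trop(K^w)$ is the star of $\Trop(K)$ at $w$ \cite[Lemma~3.3.6]{MS15}.

\begin{lemma}[Splitting the root count]\label{lem:split}
Let $\grc(F)>0$ and $h\in\QQ^m$. Let $W(h)$ be the set of $w\in h+M^\top\QQ^n$ with $\grc(F^w)>0$.
\begin{enumerate}[label=(\roman*)]
\item For every $a\in(\CC^*)^m$, the system $F_{a\star t^h}$ has at least $\sum_{w\in W(h)}\nu(F^w_a)$ nondegenerate zeros in $(\KK^*)^n$.
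\item The set $W(h)$ is finite, and $\sum_{w\in W(h)}\grc(F^w)=\grc(F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $w=h+M^\top u$. The substitution $x=t^u\star z$ makes $F_{a\star t^h}(x)=0$ equivalent to $C(t)(a\star z^M)=0$. By Hensel's lemma, each nondegenerate zero of $F^w_a$ lifts to a nondegenerate zero of valuation $u$. This proves (i). Taking $a$ generic gives the finiteness and the inequality $\le$ in (ii).

For the reverse inequality, choose $h'$ on no wall. For small $\varepsilon>0$, the point $h+\varepsilon h'$ lies on no wall, and the set of maximal cones $\sigma$ with $h+\varepsilon h'\in\sigma+V$ does not depend on $\varepsilon$. For such a cone, the unique point of $\sigma\cap(h+\varepsilon h'+V)$ has the form $w+\varepsilon w'$, with $w\in\sigma\cap(h+M^\top\QQ^n)$ and $w'\in h'+V$. Then
\[w'\in\sigma+\RR w\subseteq\Trop(K^w).\]
As $h'$ lies on no wall, $w'$ is interior to a maximal cone $\sigma'$ of $\Trop(K^w)$. It follows that $\Span(\sigma')=\Span(\sigma)$, so $\iota(\sigma')=\iota(\sigma)$. The pair $(w,\sigma')$ determines $w'$, and hence $\sigma$. Now apply Theorem~\ref{thm:tropical} to $F$ with the shift $h+\varepsilon h'$, and to each $F^w$ with the shift $h'$.
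\end{proof}

\subsection{Redundant parameters}
The \term{components} of $F$ are the blocks $B$ of the finest partition of $[m]$ for which $K=\bigoplus_BK_B$ with $K_B\subseteq\CC^B$. After row operations, $C$ is block diagonal with $n_B$ rows in the block $B$, and $\sum_Bn_B=n$. Let $\cL(F)\subseteq\RR^m$ be the span of the vectors $e_B$. We call an index $j$ \term{redundant} if $e_j\in\cL(F)+V$, and \term{essential} otherwise.

\begin{lemma}\label{lem:redundant}
Suppose that $\grc(F)>0$.
\begin{enumerate}[label=(\roman*)]
\item If $M^\top u\in\cL(F)$, then $u=0$.
\item If $j$ is redundant, then $\nu(F_a)$ does not depend on $a_j\in\CC^*$.
\item For each component $B$, either the essential coordinates in $B$ span the dual space of $K_B$, or all indices in $B$ are redundant and $\dim K_B=1$.
\item The components of $F^w$ refine those of $F$, and $w\in\cL(F^w)$. Hence redundant indices of $F$ are redundant for $F^w$, and $k$ is redundant for $F^w$ if $w\in W(-e_k)$.
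\end{enumerate}
\end{lemma}
\begin{proof}
Let $y\in K$ be general. Then $C\diag(y)$ vanishes on $\cL(F)$, while $C\diag(y)M^\top$ is invertible. This gives (i).

For (ii), write $re_j=\ell+M^\top u$ with an integer $r>0$ and integer vectors $\ell\in\cL(F)$ and $u$. Multiplying $a_j$ by $s^r$ then amounts to rescaling the variables by $s^u$, and each block of equations by a power of $s$.

For (iii), let $z\in K_B$ be nonzero with all essential coordinates zero, and extend it by zero to a vector of $K$. The componentwise quotient $z/y$ is supported on redundant indices, so $z/y=\ell+M^\top\xi$ with $\ell\in\cL(F)\otimes\CC$ and $\xi\in\CC^n$. Applying $C\diag(y)$ gives $\xi=0$. Thus $z$ is a multiple of $y_B$ for general $y$. So $\dim K_B=1$, and $z$ has support $B$, which means that no index in $B$ is essential.

Part (iv) holds because $K^w$ decomposes both along the components of $F$ and along the level sets of $w$.
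\end{proof}

\section{Bounds for arbitrary parameter sets}\label{sec:bounds}
\noindent Fix finite sets $S_1,\dots,S_m\subseteq\CC^*$ with at least $N$ elements each, let $a$ be uniformly distributed in their product, and define
\[\loss(F)=\grc(F)-\EE\,\nu(F_a)\ \ge 0.\]
By Lemma~\ref{lem:redundant}(ii), the loss is zero when all indices are redundant.

\subsection{Moving one parameter}
Fix $k\in[m]$ and values $a_j\in\CC^*$ for $j\ne k$, and regard $s=a_k$ as a variable. The nondegenerate zeros form a smooth curve
\[U=\{(x,s)\in(\CC^*)^{n+1}\mid Cy=0,\ J(y)\neq0\},\qquad y=a\star x^M,\]
which may be disconnected or empty. The map $s\colon U\to\CC^*$ is a local isomorphism. Let $\overline U$ be the smooth projective completion of $U$. For a component $B$ of $F$, let $d_B$ be the total degree of the pullback of $\mathcal O(1)$ under $y_B\colon\overline U\to\mathbb P(K_B)$. We set
\[\cost_k(F)=\sup\sum_Bn_Bd_B,\]
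where the supremum is over all choices of the $a_j$ with $j\ne k$.

\begin{lemma}[One-step estimate]\label{lem:step}
If $\grc(F)>0$, then
\[\loss(F)\le\sum_{w\in W(-e_k)}\loss(F^w)+\frac{2\cost_k(F)}{N}.\]
\end{lemma}
\begin{proof}
Let $\nu_\infty$ be the degree of $s\colon\overline U\to\mathbb P^1$, and let $\rho_p$ be its ramification index at $p$. The number $\nu(s_0)$ of nondegenerate zeros for $a_k=s_0\in\CC^*$ satisfies
\begin{equation}\label{eq:missing}
\nu_\infty-\nu(s_0)=\sum_{p\in\overline U\setminus U,\ s(p)=s_0}\rho_p .
\end{equation}
Differentiating $Cy=0$ along $U$ and using Cramer's rule gives
\[\frac{dx_i}{x_i}=-\frac{J_i(y)}{J(y)}\,\frac{ds}{s},\]
where $J_i$ is the determinant of $C\diag(y)M^\top$ with its $i$-th column replaced by $y_kc_k$. Both $J$ and $J_i$ are homogeneous of degree $n_B$ in $y_B$ for each $B$. They are therefore regular sections of the same line bundle on $\overline U$, of degree $\sum_Bn_Bd_B$. Let $o_p$ be the order of the section $J$ at $p$. Since $J$ has no zeros on $U$, we have $\sum_po_p=\sum_Bn_Bd_B$. At a point $p$ with $s(p)\in\CC^*$, we obtain
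\begin{equation}\label{eq:order}
\ord_p(dx_i/x_i)\ge\rho_p-1-o_p\qquad\text{for all }i.
\end{equation}

We claim that $\rho_p\le2o_p$ for every point $p$ that occurs in \eqref{eq:missing}. If some $x_i$ has a zero or a pole at $p$, then the left-hand side of \eqref{eq:order} is $-1$, and so $\rho_p\le o_p$. Otherwise $(x(p),s(p))$ is a zero in the torus, and it is degenerate because $p\notin U$. Let $\mu$ be the smallest order at $p$ of the functions $s-s(p)$ and $x_i-x_i(p)$. All $y_j$ are units at $p$, and $J(y)$ is a Laurent polynomial in $(x,s)$ that vanishes at $(x(p),s(p))$. Hence $o_p\ge\mu$. If $\mu=\rho_p$, the claim follows. If not, then some $dx_i/x_i$ has order $\mu-1$, and \eqref{eq:order} gives $\rho_p\le\mu+o_p\le2o_p$.

Summing \eqref{eq:missing} over $S_k$ now shows that the average of $\nu(s_0)$ over $S_k$ is at least $\nu_\infty-2\cost_k(F)/N$. Moreover, $\nu_\infty$ is the number of nondegenerate zeros over $\KK$ for the transcendental value $a_k=t^{-1}$. By Lemma~\ref{lem:split}(i), it is at least $\sum_{w\in W(-e_k)}\nu(F^w_a)$. The value of $a_k$ in this sum is irrelevant, by parts (ii) and (iv) of Lemma~\ref{lem:redundant}. Average over the remaining parameters and apply Lemma~\ref{lem:split}(ii).
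\end{proof}

For $i\ne j$, let $\delta_k(F;i,j)$ be the generic root count of the square system
\begin{equation}\label{eq:delta}
Cy=0,\qquad y_i=r\,y_j,\qquad\text{where }y=a\star x^M,
\end{equation}
in the variables $(x,a_k)$, with $r$ and the other entries of $a$ as parameters. The degree of the function $y_i/y_j$ on $\overline U$ is at most $\delta_k(F;i,j)$. Indeed, a general fiber of this function consists of reduced points of $U$, and these are nondegenerate zeros of \eqref{eq:delta}.

The next bound involves only the triples with $i,j\le k$. This is what allows us to benefit from reordering the parameters.

\begin{lemma}[Triangular bound]\label{lem:triangular}
If $\grc(F)>0$, then
\[\loss(F)\le\frac{2n}{N}\sum_{1\le i<j\le k\le m}\delta_k(F;i,j).\]
\end{lemma}
\begin{proof}
Let $\Phi_k(F)$ be the sum of $\delta_l(F;i,j)$ over all $i<j\le l\le k$ such that $i$ and $j$ lie in the same component of $F$. We prove by induction on $k$ that $\loss(F)\le 2n\Phi_k(F)/N$ whenever all indices greater than $k$ are redundant. The case $k=m$ gives the lemma, and the case $k=0$ is clear.

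Let $k\geq1$, and consider a curve $U$ for the parameter $a_k$. By Lemma~\ref{lem:redundant}(iii), a component $B$ without essential indices has $d_B=0$. If $B$ has an essential index $i_0$, then the same lemma shows that the essential coordinates generate the line bundle of degree $d_B$. Hence $d_B\le\sum_i\deg(y_i/y_{i_0})$, where $i$ runs through the other essential indices in $B$. All essential indices are at most $k$, so
\begin{equation}\label{eq:cost}
\cost_k(F)\le n\big(\Phi_k(F)-\Phi_{k-1}(F)\big).
\end{equation}

Next, let $i<j\le l<k$. We claim that
\begin{equation}\label{eq:super}
\sum_{w\in W(-e_k),\ w_i=w_j}\delta_l(F^w;i,j)\le\delta_l(F;i,j).
\end{equation}
Choose parameters that are generic for all the systems on the left. In the system on the right, use the same parameters but multiply $a_k$ by $t^{-1}$. For $w=-e_k+M^\top u$, the substitution $x=t^u\star z$ gives $y=t^w\star(a\star z^M)$. If $w_i=w_j$, then the power of $t$ cancels from $y_i=ry_j$. So each nondegenerate zero $(z,a_l)$ of the system for $F^w$ lifts by Hensel's lemma, and different $w$ give lifts with different valuations. This proves \eqref{eq:super}.

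By Lemma~\ref{lem:redundant}(iv), two indices $i,j$ in the same component of $F^w$ lie in the same component of $F$ and satisfy $w_i=w_j$. Thus \eqref{eq:super} yields $\sum_w\Phi_{k-1}(F^w)\le\Phi_{k-1}(F)$. All indices greater than $k-1$ are redundant for each $F^w$, so the induction hypothesis gives $\sum_w\loss(F^w)\le2n\Phi_{k-1}(F)/N$. Combining this with \eqref{eq:cost} and Lemma~\ref{lem:step} completes the induction.
\end{proof}

\subsection{Ordering the parameters}
The inequality in the next proof is a case of the reverse Khovanskii--Teissier inequality; see \cite{LX17}. We include its short derivation.

\begin{lemma}[Ordering lemma]\label{lem:order}
Let $H_1,\dots,H_r$ be nef $\RR$-divisors on an irreducible smooth projective variety of dimension $r$. Suppose that $v=H_1\cdots H_r>0$, and set $v_{ik}=H_i\cdot\prod_{l\neq k}H_l$. Then the divisors can be renumbered so that $v_{ik}\le2v$ for all $i\le k$.
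\end{lemma}
\begin{proof}
Let $j\ne k$. By the Hodge index theorem, the bilinear form $\langle X,Y\rangle=X\cdot Y\cdot\prod_{l\ne j,k}H_l$ has at most one positive eigenvalue. We claim that
\[\langle H_i,H_k\rangle\langle H_j,H_j\rangle\le2\langle H_i,H_j\rangle\langle H_j,H_k\rangle\qquad\text{for all }i.\]
All factors are nonnegative, so we may assume that $c=\langle H_j,H_j\rangle>0$. Write $H_i=\alpha H_j+X$ and $H_k=\beta H_j+Y$, with $\alpha,\beta\ge0$ and with $X,Y$ orthogonal to $H_j$. Since $H_i$ and $H_k$ have nonnegative squares, $-\langle X,X\rangle\le\alpha^2c$ and $-\langle Y,Y\rangle\le\beta^2c$. The form is negative semidefinite on $H_j^\perp$, so $\langle X,Y\rangle\le\alpha\beta c$ by the Cauchy--Schwarz inequality. Hence $\langle H_i,H_k\rangle\le2\alpha\beta c$, as claimed.

The claim says that $v_{ij}v_{jk}\le2v\,v_{ik}$. Write $i\succ k$ if $v_{ik}>2v$. This relation is irreflexive because $v_{kk}=v$, and it is transitive by the claim. Any linear extension of it gives the required numbering.
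\end{proof}

\subsection{Expected root counts}
For $I\subseteq[m]$, let $F^{+I}=F+\sum_{j\in I}a_j'c_j$, with new parameters $a'_j$. This is the vertical system obtained by adding constant terms along the columns in $I$.

\begin{definition}\label{def:theta}
The \term{inflow sensitivity} of a vertical system with $\grc(F)>0$ is
\[\theta(F)=\inf_{0<p\le1}\ \frac1p\sum_{I\subseteq[m]}p^{\#I}(1-p)^{m-\#I}\,\frac{\grc(F^{+I})}{\grc(F)}\ \ge 1 .\]
\end{definition}

The choice $p=1$ gives $\theta(F)\le\grc(F^{+[m]})/\grc(F)$. If $F$ is open, then $F^{+[m]}$ and $F$ have the same specializations, so $\theta(F)=1$. More generally, if $\vartheta\geq1$ and $\grc(F^{+I})\le\vartheta^{\#I}\grc(F)$ for all $I$, then the choice $p=1/(m\vartheta)$ gives $\theta(F)\le3m\vartheta$.

\begin{theorem}[Root counts on arbitrary grids]\label{thm:main}
If $\grc(F)>0$, then
\[\loss(F)\le\frac{2nm^3\,\theta(F)}{N}\,\grc(F).\]
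\end{theorem}
\begin{proof}
Consider the irreducible variety $\Lambda=(K\cap(\CC^*)^m)\times(\CC^*)^n$ of dimension $m$, with coordinates $(y,x)$. On a suitable smooth projective compactification of $\Lambda$, the spaces of functions
\[\Span(y_j,x^{m_j}),\qquad\Span(y_j,x^{m_j},1),\qquad\Span(y_i,y_j)\]
define base point free linear systems. Let $P_j$, $Q_j$ and $R_{ij}$ be the corresponding divisors, where the divisor of a space is the negative of the minimum of the divisors of its nonzero elements. These divisors are nef. By Bertini's theorem, a product of $m$ of them is the generic number of nondegenerate solutions in $\Lambda$ of $m$ equations taken from the corresponding spaces; see also \cite{KK10}. Eliminating $y$, we obtain
\[P_1\cdots P_m=\grc(F),\qquad\prod_{j\in I}Q_j\prod_{j\notin I}P_j\le\grc(F^{+I}),\qquad\delta_k(F;i,j)=R_{ij}\cdot\prod_{l\ne k}P_l .\]
The divisors $Q_j-P_j$ and $Q_i+Q_j-R_{ij}$ are effective, by the evident inclusions between the spaces and their products.

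Fix $p\in(0,1]$ and set $H_j=(1-p)P_j+pQ_j$. Then $v=H_1\cdots H_m$ satisfies
\[0<\grc(F)\le v\le\sum_Ip^{\#I}(1-p)^{m-\#I}\grc(F^{+I}).\]
Renumber the parameters as in Lemma~\ref{lem:order}, which does not affect the loss. For $i<j\le k$, we get
\[\delta_k(F;i,j)\le(Q_i+Q_j)\cdot\prod_{l\ne k}H_l\le\frac{v_{ik}+v_{jk}}{p}\le\frac{4v}{p}.\]
There are $\binom{m+1}{3}\le m^3/6$ such triples. Lemma~\ref{lem:triangular} therefore gives $\loss(F)\le2nm^3v/(pN)$, and we take the infimum over $p$.
\end{proof}

Since $\grc(F)-\nu(F_a)$ is a nonnegative integer, Markov's inequality gives the following.

\begin{corollary}\label{cor:markov}
Let $\varepsilon>0$. The probability that $\nu(F_a)<(1-\varepsilon)\grc(F)$ is at most $2nm^3\theta(F)/(\varepsilon N)$. The probability that $\nu(F_a)\neq\grc(F)$ is at most $2nm^3\theta(F)\grc(F)/N$.
\end{corollary}

\subsection{Sharpness}\label{subsec:sharp}
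In both examples below, $\mu_q$ is the group of $q$-th roots of unity, and $N=q$.

\begin{example}[The rate $1/N$]\label{ex:rate}
The system
\[F=\big(a_1x_1^q-a_2,\ \ a_3x_1^{q+1}-a_4+a_5x_2\big)\]
is open, has independent coefficients, and satisfies $\grc(F)=q$. Let $a_1,a_2\in\mu_{q+1}$ and $a_3,a_4,a_5\in\mu_q$. Then $x_1=a_1a_4/(a_2a_3)$ is the unique common root of $a_1x_1^q-a_2$ and $a_3x_1^{q+1}-a_4$, and it forces $x_2=0$. Hence $\nu(F_a)=(1-1/N)\grc(F)$ at every point of the grid. In particular, the factor $\grc(F)$ in the second part of Corollary~\ref{cor:markov} is needed. For even $n$, taking $n/2$ copies in disjoint variables gives $\nu(F_a)=(1-1/N)^{n/2}\grc(F)$.
\end{example}

\begin{example}[The factor $\theta$]\label{ex:theta}
Consider the vertical system
\[F=\big(a_1x_1^qx_2-a_2x_1^{q+1}x_3,\ \ a_3x_2-a_4x_3,\ \ a_1x_1^qx_2-a_3x_2-a_5\big).\]
Its zeros are given by $x_3=a_3x_2/a_4$, $x_1=a_1a_4/(a_2a_3)$ and $(a_1x_1^q-a_3)x_2=a_5$, so $\grc(F)=1$. After adding constant terms, eliminating $x_2$ and $x_3$ leaves an equation of degree $2q+1$ in $x_1$. Thus $\theta(F)\le2q+1$. If $a_1,a_3\in\mu_{q+1}$ and $a_2,a_4,a_5\in\mu_q$, then $a_1x_1^q=a_3$, and $F_a$ has no zeros. Therefore $\loss(F)=1\ge\theta(F)\grc(F)/(3N)$, with $n=3$, $m=5$ and $N$ arbitrarily large.
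\end{example}

\section{Improved bounds for special systems and special parameters}\label{sec:special}

\subsection{Independent coefficients}
We call $F$ \term{sparse} if each column of $C$ is a standard basis vector or zero. By Bernstein's theorem \cite{Ber75}, $\grc(F)$ is then the mixed volume of the Newton polytopes of its entries $f_1,\dots,f_n$. An initial system of a sparse system is sparse: it keeps the terms of smallest weight in each $f_i$, and the other columns become zero. We can therefore apply the ordering lemma afresh at each step.

\begin{theorem}[Bernstein's theorem on arbitrary grids]\label{thm:sparse}
If $F$ is sparse, then $\loss(F)\le8n^2\grc(F)/N$.
\end{theorem}
\begin{proof}
We may assume $\grc(F)>0$. The components of $F$ are the supports $B_1,\dots,B_n$ of the rows of $C$, each of size at least two, and one singleton for each zero column. We have $n_{B_i}=1$, and the singletons are redundant with $n_B=0$. Let $r(F)$ be the number of redundant indices in $B_1\cup\dots\cup B_n$. We prove, by induction on the number of essential indices, that
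\begin{equation}\label{eq:sparse}
\loss(F)\le\big(2n-r(F)\big)\,\frac{4n\grc(F)}{N}.
\end{equation}
If no index is essential, then the loss is zero, and each $B_i$ has two elements by Lemma~\ref{lem:redundant}(iii). So both sides vanish.

Otherwise, let $H_i$ be the nef divisor given by the monomials of $f_i$ on a suitable smooth projective toric variety, so that $v=\grc(F)$. Number the rows as in Lemma~\ref{lem:order}. Let $B_l$ be the last row support that contains an essential index, and let $k$ be such an index. The equation $f_l=0$ can be solved for $a_k$. Hence a curve $U$ for the parameter $a_k$ is a smooth open subset of the scheme defined by the $f_i$ with $i\neq l$. On $U$, the map $y_{B_i}$ is given by monomials of $f_i$. This also holds for $i=l$, as $y_k$ is the negative of the sum of the other terms of $f_l$. Cutting $U$ with a general linear combination of these monomials shows that $d_{B_i}\le v_{il}\le2v$ for $i\le l$. For $i>l$, Lemma~\ref{lem:redundant}(iii) gives $d_{B_i}=0$. Thus $\cost_k(F)\le2n\grc(F)$.

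By Lemmas~\ref{lem:step} and~\ref{lem:split}(ii), it remains to show that $r(F^w)\ge r(F)+1$ for each $w=-e_k+M^\top u$ in $W(-e_k)$. The index $k$ and the indices counted by $r(F)$ are all redundant for $F^w$, so we only have to check that their columns remain nonzero.

If column $k$ becomes zero, then $M^\top u=w+e_k\in\cL(F^w)$. Lemma~\ref{lem:redundant}(i) gives $u=0$, so $w=-e_k$. But then $k$ is the term of smallest weight in its row, a contradiction. Now let $j$ be counted by $r(F)$, and write $e_j=\ell+M^\top u'$ with $\ell\in\cL(F)$. If column $j$ becomes zero, then $M^\top u'\in\cL(F^w)$, so $u'=0$ and $e_j\in\cL(F)$. This is impossible, as the component of $j$ has at least two elements. This proves \eqref{eq:sparse}.
\end{proof}

\subsection{Powers of two}
We now drop all assumptions on the structure of $F$ and choose the sets $S_j$ instead. The counting step in the next proof adapts the weight shifting argument for the isolation lemma \cite{MVV87,TS15}. Let $v_2$ be the $2$-adic valuation on $\CC_2$. For rational $C$, let $\tau$ be the maximum of $v_2(\gamma/\gamma')$ over all pairs of nonzero entries of a circuit vector.

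\begin{theorem}[Geometric progressions]\label{thm:powers}
Let $C$ be rational, let $D=\grc(F)>0$, and set $G=4\tau+3+\lceil\log_2D\rceil$. If $S_j=\{2,4,\dots,2^N\}$ for all $j$, then $\loss(F)\le2m^2GD/N$.
\end{theorem}
\begin{proof}
The systems involved have rational coefficients, so we may count zeros over $\CC_2$. Fix a maximal cone $\sigma$ with flag $(E_i)$ and $\iota(\sigma)>0$. Theorem~\ref{thm:tropical} gives $\iota(\sigma)\le D$. Choose $b_i\in E_i\setminus E_{i-1}$. The $y_{b_i}$ are coordinates on $K$, and for $j\in E_i\setminus E_{i-1}$ we have
\[y_j=\gamma_j\,y_{b_i}(1+r_j),\qquad r_j=\sum_{l<i}\gamma_{jl}\,\frac{y_{b_l}}{y_{b_i}}.\]
Here $\gamma_j\neq0$, and all nonzero coefficients have valuation in $[-\tau,\tau]$. In the variables $z=(y_{b_1},\dots,y_{b_d},x)$, the system $F_a$ is equivalent to
\begin{equation}\label{eq:binomial}
\gamma_j\,y_{b_i}x^{-m_j}\,(1+r_j(z))=a_j\qquad(j\in E_i\setminus E_{i-1},\ i\in[d]).
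\end{equation}
The matrix $\Pi$ whose rows are the exponents of the monomials $y_{b_i}x^{-m_j}$ has determinant $\pm\iota(\sigma)$. So the entries of $\Pi^{-1}$ have valuation at least $-\log_2D$.

Define the integer vector $g_\sigma=v_2(\gamma)+G\sum_{i<d}e_{E_i}$, whose entries have absolute value at most $mG$. Let $h\in\ZZ^m\cap(\sigma+V)$ and $a=2^{h+g_\sigma}$. Omitting the factors $1+r_j$ from \eqref{eq:binomial} leaves a binomial system with $\iota(\sigma)$ solutions $z_0$. By the choice of $g_\sigma$, they satisfy $v_2(y_{b_i})-v_2(y_{b_{i+1}})\ge G$ for all $i<d$. The point $z=z_0\star\exp(\eta)$ solves \eqref{eq:binomial} if
\[\eta=-\Pi^{-1}\log\big(1+r(z_0\star\exp\eta)\big).\]
On the polydisc $v_2(\eta_j)\ge2$, every term of $r$ has valuation at least $G-\tau\ge3+\log_2D$. The right-hand side therefore maps this polydisc into itself, with Lipschitz constant at most $1/8$. Its fixed point gives a nondegenerate zero of $F_a$.

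Different $z_0$ give different zeros, because their coordinates differ by roots of unity, and no root of unity $\zeta\neq1$ has $v_2(\zeta-1)\ge2$. Different cones also give different zeros. Indeed, the valuations of the $y_j$ differ by at most $2\tau$ within each set $E_i\setminus E_{i-1}$, and drop by at least $G-2\tau>2\tau$ from one set to the next. So the zero determines the flag.

We may assume $N>2mG$. Let $Q$ be the set of $h\in\ZZ^m$ with $mG<h_j\le N-mG$ for all $j$. Then $Q+g_\sigma\subseteq[N]^m$ for each $\sigma$. The sets $\sigma+V$ are closed, so the sum in Theorem~\ref{thm:tropical} is at least $D$ for every $h$, including those on walls. We conclude that
\[\sum_{h'\in[N]^m}\nu(F_{2^{h'}})\ge\sum_\sigma\iota(\sigma)\,\#\big(Q\cap(\sigma+V)\big)\ge D\,(N-2mG)^m\ge DN^m\Big(1-\frac{2m^2G}{N}\Big).\qedhere\]
\end{proof}

\subsection{Parameters that are generic for all exponents}
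It is a familiar principle that coefficients far from the amoeba of a discriminant behave tropically; see \cite{EdW23} for sparse systems. The next theorem shows that the required distance does not depend on $M$. Let $\kappa\ge1$ be the maximum of $|\gamma/\gamma'|$ over all pairs of nonzero entries of a circuit vector of $C\in\CC^{n\times m}$.

\begin{theorem}[Uniform genericity condition]\label{thm:far}
If $\log|a|$ has $\ell^\infty$-distance greater than $2m\kappa$ from every wall, then $F_a$ has exactly $\grc(F)$ zeros in $(\CC^*)^n$, all nondegenerate.
\end{theorem}
\begin{proof}
Let $\Omega\subseteq(\CC^*)^m$ be the open set of such $a$. Let $x$ be a zero of $F_a$ with $a\in\Omega$, and put $y=a\star x^M$. Choose a basis $\mathcal B$ of coordinate functions on $K$ greedily, in order of increasing $|y_j|$. On $K$ we then have relations $y_j=\sum_{b\in\mathcal B}\gamma_{jb}y_b$ with $|\gamma_{jb}|\le\kappa$, and our point satisfies $|y_b|\le|y_j|$ whenever $\gamma_{jb}\ne0$. Among these $b$, let $\beta(j)$ be one with the largest $|y_b|$, and put $w_j=\log|y_{\beta(j)}|$. Then $0\le\log|y_j|-w_j\le\log(m\kappa)$. Consequently
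\[h=w-M^\top\log|x|\]
is within $m\kappa$ of $\log|a|$, and has distance greater than $m\kappa$ from every wall.

The vector $w$ lies in the $(m-n)$-dimensional space $Z$ of vectors that are constant on the fibers of $\beta$. Since $h\in Z+V$, this sum is not a wall. Hence $\RR^m=Z\oplus V$, and $M$ has rank $n$. In particular, $\log|x|$ is obtained from $h$ by one of finitely many linear maps. So the zeros remain in a compact subset of $(\CC^*)^n$ when $a$ ranges over a compact subset of $\Omega$.

To prove nondegeneracy, let $\lambda_b\colon\RR^m\to\RR$ be the $b$-th coordinate of the projection onto $Z$ along $V$. For distinct $b,b'\in\mathcal B$, the kernel of $\lambda_b-\lambda_{b'}$ is a wall. Therefore
\begin{equation}\label{eq:gap}
|w_b-w_{b'}|\ge m\kappa\,\|\lambda_b-\lambda_{b'}\|_1 .
\end{equation}
Suppose that $\zeta\in V\otimes\CC$ and $y\star\zeta\in K$, and set $\epsilon_j=\zeta_j-\zeta_{\beta(j)}$. Applying the relations to both $y$ and $y\star\zeta$ gives
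\[\epsilon_j=\sum_{b\ne\beta(j)}\gamma_{jb}\,\frac{y_b}{y_j}\,(\zeta_b-\zeta_{\beta(j)}).\]
As $\zeta-\epsilon\in Z\otimes\CC$, we have $\zeta_b=-\lambda_b(\epsilon)$ for $b\in\mathcal B$. Consider a term with $\gamma_{jb}\ne0$, and let $g=w_{\beta(j)}-w_b\ge0$. By \eqref{eq:gap}, its absolute value is at most $\kappa e^{-g}\cdot g\|\epsilon\|_\infty/(m\kappa)$. Since $ge^{-g}\le1/e$, we get $\|\epsilon\|_\infty\le\|\epsilon\|_\infty/e$. Thus $\epsilon=0$, and then $\zeta=0$ because $Z\cap V=0$. This shows that $J(y)\neq0$.

The projection from the set of pairs $(a,x)$ with $a\in\Omega$ and $F_a(x)=0$ to $\Omega$ is thus a proper local homeomorphism. The size of its fibers is locally constant, and equals $\grc(F)$ on a dense subset of $\Omega$.
\end{proof}

\begin{corollary}[Universal parameters]\label{cor:universal}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Suppose that any two distinct elements $s,s'$ of the same set $S_j$ satisfy $\big|\log|s/s'|\big|>4m^2\kappa$. Then, for every $M$, the conclusion of Theorem~\ref{thm:far} holds with probability at least $1-m^m/N$.
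\item If $C$ is rational, then there is a vector $a$ of positive real algebraic numbers for which the conclusion of Theorem~\ref{thm:far} holds for all $M\in\ZZ^{n\times m}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Each wall lies in a hyperplane $c^\perp$, and a point $h$ within distance $2m\kappa$ of it satisfies $|c\cdot h|\le2m\kappa\|c\|_1$. Choose $j$ with $|c_j|$ maximal. Once the other coordinates are fixed, this confines $h_j$ to an interval of length at most $4m^2\kappa$. For $h=\log|a|$, this event has probability at most $1/N$. Summing over the walls proves (i).

For (ii), choose distinct primes $N_1,\dots,N_m>m^m$. Monic rational polynomials that are Eisenstein at $2$ are dense among monic real polynomials of the same degree. Hence there are irreducible rational polynomials of degrees $N_j$ whose sets of roots $S_j$ are positive and separated as in (i). Pick $a_j\in S_j$. The degree of $\QQ(a_1,\dots,a_m)$ is divisible by each $N_j$, so it equals $N_1\cdots N_m$. The Galois conjugates of $a$ therefore fill the grid $S_1\times\dots\times S_m$. For each $M$, part (i) provides a conjugate for which the conclusion holds. Since $C$ is rational, the conclusion is invariant under conjugation.
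\end{proof}

\section{Applications in reaction network theory}\label{sec:networks}
\noindent The steady state system of a reaction network with power-law kinetics and integer kinetic orders is an augmented vertically parametrized system. Its generic root count is the \term{steady state degree} of the network \cite[Section~5]{FHHRST26}. One way to compute this degree is to substitute random numbers for the parameters and solve. Our results bound how many values one needs to choose from.

If every species has an inflow reaction of constant rate, then there are no conservation laws, and the steady state system is an open vertical system. Corollary~\ref{cor:markov} then reads as follows.

\begin{corollary}\label{cor:networks}
Consider a network with $n$ species, $m$ reactions and steady state degree $D>0$, in which every species has an inflow reaction. Draw the rate constants independently and uniformly from $\{1,\dots,N\}$. If $N\ge4nm^3/\varepsilon$, then with probability at least $1/2$ there are at least $(1-\varepsilon)D$ nondegenerate steady states in $(\CC^*)^n$. If $N\ge4nm^3D$, then with probability at least $1/2$ there are exactly $D$.
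\end{corollary}

For an arbitrary network, Theorem~\ref{thm:powers} applies through Remark~\ref{rem:augmented}. It gives the analogous statement when the rate constants, the total amounts and the scalings of the concentrations are random powers of two.

\begin{remark}[Open questions]
We have not determined the optimal polynomial factors in Theorems~\ref{thm:main} and~\ref{thm:sparse}. For sparse systems, the worst relative loss for large $N$ has order between $n/N$ and $n^2/N$, by Example~\ref{ex:rate}. Moreover, Example~\ref{ex:theta} relies on roots of unity. We do not know whether the factor $\theta(F)$ can be dropped when the sets $S_j$ consist of positive real numbers. A positive answer would extend Corollary~\ref{cor:networks} to all networks.
\end{remark}

\end{document}
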